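\documentclass[preprint,nopreprintnumbers,amsmath,amssymb,aps,pra]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PB}{P_{\text{B}}}
\newcommand{\PH}{P_{\text{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\gm}{gm}

\begin{document}
\title{Asymptotic Separability Probability over the Bures-Hall Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PB$ be the probability that a Bures-Hall random state of $k$ parties of dimension $d$ is separable, and let $m=d^{k}$. Ye [J. Math. Phys. $\bm{50}$, 083502 (2009)] found upper and lower bounds on $\PB^{1/m^{2}}$ that differ by a square root, which left its order of decay open. We show that, up to universal constant factors and for all $d,k\geq2$, this quantity equals
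\begin{equation*}
\sqrt{2k(d-1)\ln k}\;(d+1)^{-\frac{k}{2}\left(1-\frac{1}{d^{2}}\right)}.
\end{equation*}
The formula is asymptotically exact as $k\to\infty$, uniformly in $d$. The proof passes to the unconstrained ensemble, as in Wei's computation of the average entropies, and controls the singular Bures weight by a sharp determinant inequality for pairs of product vectors.
\end{abstract}

\maketitle

\section{Introduction and the Main Result}
Let a quantum system be made of $k\geq2$ parties, each of dimension $d\geq2$, so that its Hilbert space $(\C^{d})^{\otimes k}$ has dimension $m=d^{k}$. By a product vector we mean $v=v_{1}\otimes\dots\otimes v_{k}$ with unit vectors $v_{i}\in\C^{d}$. A density matrix $\rho$ is separable if it is a convex combination of projectors $vv^{\dag}$ onto product vectors, and is entangled otherwise. The Bures-Hall ensemble~\cite{Hall98,Sommers03} is the normalized Riemannian volume of the Bures metric on density matrices. Its eigenvectors are Haar distributed, and its eigenvalues have the density
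\begin{equation}\label{eq:BH}
f(\bm{\lambda})=\frac{1}{c}\,\delta\left(1-\sum_{i=1}^{m}\lambda_{i}\right)\prod_{i<j}\frac{(\lambda_{i}-\lambda_{j})^{2}}{\lambda_{i}+\lambda_{j}}\prod_{i=1}^{m}\lambda_{i}^{-1/2},\qquad
c=\frac{2^{-m(m-1)}\pi^{m/2}}{\Gamma(m^{2}/2)}\prod_{i=1}^{m}i!.
\end{equation}

The question of how likely a random state is to be separable goes back to \.Zyczkowski, Horodecki, Sanpera, and Lewenstein~\cite{ZHSL98}. We write $\PB$ for this probability over the Bures-Hall ensemble, and $\PH$ for its value over the flat Hilbert-Schmidt ensemble. Both are conveniently described in terms of
\begin{equation}\label{eq:scale}
\kappa=(d+1)^{-k(1-1/d^{2})}\leq\frac{1}{m},\qquad \Lambda=\sqrt{2k(d-1)\,\kappa\ln k}.
\end{equation}
Below, $C_{1},C_{2},\dots$ are positive universal constants.

For the Hilbert-Schmidt ensemble, the work of Szarek~\cite{Szarek05} and of Aubrun and Szarek~\cite{AS06} gives
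\begin{equation}\label{eq:AS}
\max\left\{C_{1}\sqrt{\kappa},\,C_{1}^{k}\sqrt{d/m}\right\}\leq\PH^{1/(m^{2}-1)}\leq C_{2}\Lambda .
\end{equation}
These bounds identify the power of $m$, both for a few large parties and for many small ones. For the Bures-Hall ensemble, the spectrum is by now well understood~\cite{Forrester16,Sarkar19,Wei20,WHW26}, and $\PB$ has been studied numerically in small dimensions~\cite{Slater04}. In high dimensions, the best estimates known to us are those of Ye~\cite[Corollaries~1 and~2]{Ye09},
\begin{equation}\label{eq:Ye}
\max\left\{C_{3}\sqrt{\kappa},\,C_{3}^{k}\sqrt{d/m}\right\}\leq\PB^{1/(m^{2}-1)}\leq C_{4}\sqrt{\Lambda}.
\end{equation}
Here even the power of $m$ is undetermined. For two parties, for example, the decay could lie anywhere between $d^{-1/2}$ and $d^{-1/4}$. The square root comes from the singularity of the Bures weight at small eigenvalues, and Ye showed that it cannot be avoided for general sets of states.

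We close this gap for all $d$ and $k$. Our main result is that
\begin{equation}\label{eq:main1}
C_{5}\Lambda\leq\PB^{1/m^{2}}\leq C_{6}\Lambda\qquad\text{for all }d,k\geq2,
\end{equation}
and that
\begin{equation}\label{eq:main2}
\lim_{k\to\infty}\;\sup_{d\geq2}\left|\frac{\PB^{1/m^{2}}}{\Lambda}-1\right|=0.
\end{equation}
Since $\Lambda^{1/m^{2}}\to1$ as $m\to\infty$, the exponent $1/m^{2}$ may be replaced by $1/(m^{2}-1)$ in both statements. For two qudits and for $k$ qubits they give, respectively,
\begin{equation}
\ln\PB=-\frac{1}{2}d^{4}\ln d+O(d^{4})\qquad\text{and}\qquad \PB^{1/4^{k}}\sim\sqrt{2k\ln k}\;3^{-3k/8}.
\end{equation}
The proof also shows that
\begin{equation}\label{eq:ratio}
\frac{\PB}{\PH}=\exp\left(-\frac{m^{2}}{4}+o(m^{2})\right)\qquad\text{as }k\to\infty .
\end{equation}
For fixed $k$ and $d\to\infty$ we obtain the order Eq.~(\ref{eq:main1}), but not the limiting constant.

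As in Wei's computation of the average entropies~\cite{Wei20}, we first remove the trace constraint by a gamma integral. That work then uses the relation of the Bures-Hall ensemble to a two-matrix model~\cite{Forrester16}, which carries no information on eigenvectors. Our main tool is the determinant inequality Eq.~(\ref{eq:det}), which trades one set of variables for two coupled sets. The use of an extremal ellipsoid together with Urysohn's inequality is taken from Refs.~\cite{Szarek05,AS06}. The determinant inequality allows that ellipsoid to depend on the state, and the resulting gain in volume offsets the Bures weight.

\section{Separability Probability over Bures-Hall Ensemble}
\subsection{Volume and Moment Relations}
Put $N=m^{2}$ and $p=k(d-1)$. The Hermitian $m\times m$ matrices form a Euclidean space of dimension $N$, with inner product $\tr(XY)$ and Lebesgue measure $\mathrm{d}X$. Its unit ball has volume $b_{N}=\pi^{N/2}/\Gamma(N/2+1)$, and the volume radius of a set $L$ is $\vr L=(\vol L/b_{N})^{1/N}$. For a positive semidefinite $n\times n$ matrix $A$ we write $\gm A=(\det A)^{1/n}$. For a vector $z$ we write $[z]=zz^{\dag}$.

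As in Refs.~\cite{Sarkar19,Wei20}, multiply $\rho$ by an independent gamma variable of shape $N/2$. The eigenvalues of the resulting matrix $X$ follow the unconstrained ensemble
\begin{equation}\label{eq:BHu}
h(\bm{x})=\frac{1}{c\,\Gamma(N/2)}\prod_{i<j}\frac{(x_{i}-x_{j})^{2}}{x_{i}+x_{j}}\prod_{i=1}^{m}x_{i}^{-1/2}\e^{-x_{i}}.
\end{equation}
With $\mathrm{d}U$ the Haar probability measure, Weyl's formula reads
\begin{equation*}
\mathrm{d}X=\frac{(2\pi)^{m(m-1)/2}}{\prod_{i=1}^{m}i!}\prod_{i<j}(x_{i}-x_{j})^{2}\dd\bm{x}\dd U.
\end{equation*}
Hence $X$ has the density $\pi^{-N/2}W(X)\e^{-\tr X}$ on positive matrices, where
\begin{equation}
W(X)=\prod_{i,j=1}^{m}\left(\frac{x_{i}+x_{j}}{2}\right)^{-1/2}.
\end{equation}
Let $\mathcal{C}$ be the convex cone generated by the projectors onto product vectors, and let
\begin{equation*}
K=\{X\in\mathcal{C}:\tr X\leq1\}.
\end{equation*}
The state $\rho$ is separable exactly when $X\in\mathcal{C}$. The measure $W\dd X$ is homogeneous of degree $N/2$, so integrating out the trace gives the volume relation
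\begin{equation}\label{eq:vol}
\PB=\pi^{-N/2}\int_{\mathcal{C}}W(X)\e^{-\tr X}\dd X=\frac{1}{b_{N}}\int_{K}W(X)\dd X.
\end{equation}
Two applications of the arithmetic-geometric mean inequality show that on $K$
\begin{equation}\label{eq:W}
m^{N/2}\leq W(X)\leq(\gm X)^{-N/2}.
\end{equation}

We next record the moments that will be needed. Let $\mathrm{d}w$ be the law of a product vector with independent uniform factors. For a fixed product vector $v$, the overlaps $r_{i}=|w_{i}^{\dag}v_{i}|^{2}$ are independent with density $(d-1)(1-r)^{d-2}$ on $[0,1]$. Thus $\E[r_{i}^{l}]=\Gamma(l+1)\Gamma(d)/\Gamma(l+d)$, and
\begin{equation}\label{eq:D}
\int|w^{\dag}v|^{2l}\dd w=\frac{1}{D_{l}},\qquad
D_{l}=\binom{l+d-1}{l}^{k}=\prod_{i=1}^{l}\left(1+\frac{d-1}{i}\right)^{k}=\prod_{i=1}^{d-1}\left(1+\frac{l}{i}\right)^{k}.
\end{equation}
The vectors $w^{\otimes l}$ span the tensor product of $k$ symmetric subspaces, which has dimension $D_{l}$. By Schur's lemma, $D_{l}\int[w^{\otimes l}]\dd w$ is the projector onto this space. Therefore, if $\varphi(w)$ is a linear or conjugate-linear function of $w^{\otimes l}$, then every product vector $v$ satisfies
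\begin{equation}\label{eq:rep}
|\varphi(v)|^{2}\leq D_{l}\int|\varphi(w)|^{2}\dd w.
\end{equation}

In the absence of symmetry we use the Kiefer-Wolfowitz theorem~\cite{KW60}. If a compact set $\mathcal{A}$ spans $\C^{n}$, there is a finitely supported probability measure $\mu$ on $\mathcal{A}$ such that $\Omega=\int[z]\dd\mu(z)$ is invertible and
\begin{equation}\label{eq:KW}
z^{\dag}\Omega^{-1}z\leq n,\qquad |\varphi(z)|^{2}\leq n\int|\varphi|^{2}\dd\mu
\end{equation}
for all $z\in\mathcal{A}$ and all linear functionals $\varphi$. To see this, maximize $\det\Omega$ over the convex hull of the matrices $[z]$ and differentiate in the direction $[z]-\Omega$. This gives the first inequality, and the second follows by Cauchy-Schwarz.

\subsection{A Determinant Inequality}
For product vectors $v,w$ with overlaps $r_{i}$, put $q(v,w)=\prod_{i=1}^{k}(3-2r_{i})$. Since $r^{2}(3-2r)\leq1$ on $[0,1]$, we have
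\begin{equation}\label{eq:q}
q(v,w)\,|w^{\dag}v|^{4}\leq1.
\end{equation}
We claim that for any finite family of pairs of product vectors $(v^{(s)},w^{(s)})$ and any weights $t_{s}\geq0$,
\begin{equation}\label{eq:det}
\gm\left(\sum_{s}t_{s}\big[v^{(s)}\otimes\overline{w^{(s)}}\big]\right)\leq\kappa\,\gm\left(\sum_{s}t_{s}\,q\big(v^{(s)},w^{(s)}\big)\big[v^{(s)}\big]\right).
\end{equation}
The constant is sharp: equality holds when the sums reproduce the uniform average over $w=v$.

We first treat one party in the presence of an arbitrary auxiliary space. Let $a_{s},b_{s}\in\C^{d}$ be unit vectors, let $r_{s}=|b_{s}^{\dag}a_{s}|^{2}$, and let $u_{s}\in\C^{n}$ be arbitrary. Define
\begin{equation*}
\Omega=\sum_{s}[a_{s}\otimes\overline{b_{s}}\otimes u_{s}],\qquad S=\sum_{s}[a_{s}\otimes u_{s}],\qquad S_{1}=\sum_{s}(1-r_{s})[a_{s}\otimes u_{s}].
\end{equation*}
We will show that
\begin{equation}\label{eq:one}
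\gm\Omega\leq(d+1)^{-(1-1/d^{2})}\gm(S+2S_{1}).
\end{equation}
We may assume that $\Omega$ is invertible. Then so are its partial traces $S$ and $T=\sum_{s}[u_{s}]$. Replacing $u_{s}$ by $T^{-1/2}u_{s}$ divides both sides of Eq.~(\ref{eq:one}) by $\gm T$, so we may also assume $T=I$. In that case $0\leq S_{1}\leq S\leq I$. Put $t=\tr S_{1}$.

Let $\hat{S}$ act as $S$ on the outer two factors and as the identity on the middle factor. The matrix $\tilde{\Omega}=\hat{S}^{-1/2}\Omega\hat{S}^{-1/2}$ has trace $\tr(S^{-1}S)=dn$. With $e_{1},\dots,e_{d}$ the standard basis, define $Vu=\sum_{i=1}^{d}e_{i}\otimes e_{i}\otimes u$ for $u\in\C^{n}$. Then
\begin{equation*}
V^{\dag}\hat{S}V=T=I,\qquad V^{\dag}\Omega V=\sum_{s}r_{s}[u_{s}].
\end{equation*}
Thus $\hat{S}^{1/2}V$ is an isometry, and the rank $n$ projector $Q$ onto its range satisfies $\tr(Q\tilde{\Omega})=n-t$. For $A=Q+(d+1)(I-Q)$, the inequality $\ln x\leq x-1$ gives
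\begin{equation*}
\ln\det(A\tilde{\Omega})\leq\tr(A\tilde{\Omega})-d^{2}n=(n-t)+(d+1)(dn-n+t)-d^{2}n=td.
\end{equation*}
Equivalently,
\begin{equation}\label{eq:one1}
\ln\det\Omega\leq d\,(\ln\det S+t)-(d^{2}-1)n\ln(d+1).
\end{equation}
The eigenvalues of $S^{-1/2}S_{1}S^{-1/2}$ lie in $[0,1]$, where $\ln(1+2x)\geq x$. Hence
\begin{equation*}
\ln\det(S+2S_{1})-\ln\det S\geq\tr(S^{-1}S_{1})\geq t.
\end{equation*}
Inserting this into Eq.~(\ref{eq:one1}) and dividing by $d^{2}n$ proves Eq.~(\ref{eq:one}).

Now apply Eq.~(\ref{eq:one}) to the parties $i=1,\dots,k$ in turn. At step $i$ take $a_{s}=v_{i}^{(s)}$ and $b_{s}=w_{i}^{(s)}$, and let $u_{s}$ consist of all remaining tensor factors times the square root of the current weight. The step deletes the factor $\overline{b_{s}}$ and multiplies the weight by $3-2r_{s}$. After $k$ steps we arrive at Eq.~(\ref{eq:det}).

We will use Eq.~(\ref{eq:det}) in a dual form. Identify $v\otimes\overline{w}\in\C^{N}$ with the matrix $vw^{\dag}$. For every positive definite $m\times m$ matrix $Y$ there is a positive definite operator $Z$ on $\C^{N}$ such that, for all product vectors $v,w$,
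\begin{equation}\label{eq:Z}
\gm Z\geq\frac{\gm Y}{m\kappa},\qquad \big\langle vw^{\dag},Z(vw^{\dag})\big\rangle\,|w^{\dag}v|^{4}\leq v^{\dag}Yv.
\end{equation}
Indeed, apply Eq.~(\ref{eq:KW}) to the set of vectors $v\otimes\overline{w}/\sqrt{q(v,w)\,v^{\dag}Yv}$, and put $Z=(N\Omega)^{-1}$ for the resulting matrix $\Omega$. The second inequality in Eq.~(\ref{eq:Z}) follows from Eqs.~(\ref{eq:KW}) and~(\ref{eq:q}). For the first, Eq.~(\ref{eq:det}) gives $\gm\Omega\leq\kappa\gm\Sigma$, where $\Sigma=\int[v]\,(v^{\dag}Yv)^{-1}\dd\mu$. It remains to note that $\gm\Sigma\,\gm Y\leq\tr(\Sigma Y)/m=1/m$.

\subsection{Upper Bound}
In this subsection, $o(\cdot)$ refers to $m\to\infty$, uniformly over all $d,k\geq2$ with $d^{k}=m$. We bound the volume of certain pieces of $K$, cover the part of $K$ away from singular matrices by few such pieces, and then account for the small eigenvalues.

\emph{Volume of a piece.} For $Y>0$ let $K_{Y}=\{X\in K:\tr(YX)\leq1\}$. We show that
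\begin{equation}\label{eq:KY}
\vr K_{Y}\leq\frac{\eta\Lambda}{\sqrt{m\gm Y}},
\end{equation}
where $\eta=\eta(d,k)$ does not depend on $Y$ and satisfies
\begin{equation}\label{eq:eta}
\sup_{d,k\geq2}\eta<\infty,\qquad\limsup_{k\to\infty}\;\sup_{d\geq2}\eta\leq1.
\end{equation}

Take $Z$ from Eq.~(\ref{eq:Z}). Let $F$ be the centered, circularly symmetric complex Gaussian linear functional on $\C^{N}$ with $\E|F(A)|^{2}=\langle A,ZA\rangle$, and put
\begin{equation*}
M=\max_{v}\frac{|F(vv^{\dag})|}{\sqrt{v^{\dag}Yv}},
\end{equation*}
where $v$ runs over product vectors. Any $X\in K_{Y}$ is a sum $\sum_{s}t_{s}[v^{(s)}]$ with $t_{s}\geq0$, so Cauchy-Schwarz gives $|F(X)|\leq M\sqrt{\tr X\,\tr(YX)}\leq M$.

Write $Z$ in an orthonormal basis consisting of Hermitian matrices. On Hermitian matrices, the real Gaussian functional $\sqrt{2}\,\Re F$ has covariance $Z_{0}=(Z+\overline{Z})/2$, and $\det Z_{0}\geq\det Z$ by concavity of $\ln\det$. Urysohn's inequality~\cite{Pisier89} states that a convex body $L\subset\mathbb{R}^{N}$ satisfies $\vr L\leq\E\max_{x\in L}\langle g,x\rangle/\E|g|$, where $g$ is a standard Gaussian vector. We apply it to $L=Z_{0}^{1/2}K_{Y}$ and use $\E|g|\geq\sqrt{N-1}$, which yields
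\begin{equation}\label{eq:Ury}
\vr K_{Y}\leq\sqrt{\frac{2m\kappa}{(N-1)\gm Y}}\;\E[M].
\end{equation}

We estimate $M$ by a high moment, a device used for polynomials by Barvinok~\cite{Barvinok02} and for random tensors by Dartois and McKenna~\cite{DM26}. For an integer $j\geq1$ let
\begin{equation*}
\Phi(v,w)=\left(F(vw^{\dag})\,(w^{\dag}v)^{3}\right)^{j},
\end{equation*}
which is linear in $v^{\otimes4j}$ and conjugate-linear in $w^{\otimes4j}$. Apply Eq.~(\ref{eq:rep}) in the second argument. Then apply Eq.~(\ref{eq:KW}), for the set of vectors $v^{\otimes4j}/(v^{\dag}Yv)^{j/2}$, in the first argument. We find a probability measure $\mu$ on product vectors, not depending on $F$, with
\begin{equation*}
M^{2j}=\max_{v}\frac{|\Phi(v,v)|^{2}}{(v^{\dag}Yv)^{j}}\leq D_{4j}^{2}\iint\frac{|\Phi(v,w)|^{2}}{(v^{\dag}Yv)^{j}}\dd w\dd\mu(v).
\end{equation*}
By Eq.~(\ref{eq:Z}), $\E|\Phi(v,w)|^{2}\leq j!\,(v^{\dag}Yv)^{j}|w^{\dag}v|^{2j}$. The matrix $Y$ therefore cancels, and Eq.~(\ref{eq:D}) gives
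\begin{equation}\label{eq:mom}
\E[M^{2j}]\leq j!\,\frac{D_{4j}^{2}}{D_{j}}\leq j!\,16^{p}D_{j}\leq j!\left(16\e\left(1+\frac{j}{d-1}\right)\right)^{p}.
\end{equation}
Choose $j=\lceil p\ln k\rceil$. Then Eqs.~(\ref{eq:Ury}) and~(\ref{eq:mom}) prove Eq.~(\ref{eq:KY}) with
\begin{equation*}
\eta^{2}=\frac{N}{N-1}\cdot\frac{(j!)^{1/j}}{p\ln k}\cdot\big(16\e(2+k\ln k)\big)^{1/\ln k}.
\end{equation*}
The three factors are bounded. As $k\to\infty$ they tend, uniformly in $d$, to $1$, $1/\e$, and $\e$. This proves Eq.~(\ref{eq:eta}).

\emph{Covering by pieces.} Put $\epsilon_{0}=\exp(-\ln^{4}m)$ and $K^{+}=\{X\in K:X\geq\epsilon_{0}I\}$. We show that
\begin{equation}\label{eq:Kplus}
\frac{1}{b_{N}}\int_{K^{+}}W(X)\dd X\leq\e^{o(N)}(\eta\Lambda)^{N}.
\end{equation}
Let $m$ be large, $\delta=1/\ln m$, and $J=\lceil m\ln^{4}m\rceil$. We shorten a decomposition $X=\sum_{s}t_{s}[v^{(s)}]$ of $X\in K^{+}$ by the sampling method of Spielman and Srivastava~\cite{SS11}. Put $\ell_{s}=v^{(s)\dag}X^{-1}v^{(s)}$, draw $s$ with probability $t_{s}\ell_{s}/m$, and let $X'$ be the average of $J$ independent copies of $m[v^{(s)}]/\ell_{s}$. After conjugation by $X^{-1/2}$, each copy is positive semidefinite with mean $I$ and norm $m$. By the matrix Chernoff bound~\cite[Theorem~1.1]{Tropp12}, the inequalities
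\begin{equation*}
(1-\delta)X\leq X'\leq(1+\delta)X
\end{equation*}
fail with probability at most $2m\exp(-\delta^{2}J/(3m))<1$. Fix a sample for which they hold.

Since $\tr X'\leq2$, the matrix $X'$ is a sum of $J$ terms $[z_{1}\otimes\dots\otimes z_{k}]$ with $z_{i}\in\C^{d}$ and $|z_{i}|\leq2$. Round the $2kdJ$ real coordinates of these vectors to multiples of $\epsilon_{0}^{2}$. This changes $X'$ in norm by at most $m^{O(1)}\epsilon_{0}^{2}\leq\delta\epsilon_{0}$, so the rounded matrix $X''$ satisfies $(1-2\delta)X\leq X''\leq(1+2\delta)X$. For $Y=(1-2\delta)(mX'')^{-1}$ we then have
\begin{equation}\label{eq:cover}
X\in K_{Y},\qquad\frac{1}{\gm X}\leq\frac{1+2\delta}{1-2\delta}\,m\gm Y.
\end{equation}
As $X$ varies, the number of matrices $Y$ that occur is at most $(5\epsilon_{0}^{-2})^{2kdJ}$. This is $\e^{o(N)}$, because $kd\leq\sqrt{m}\log_{2}m$. By Eqs.~(\ref{eq:W}), (\ref{eq:KY}), and~(\ref{eq:cover}), each $Y$ contributes at most
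\begin{equation*}
\left(\frac{1+2\delta}{1-2\delta}\,m\gm Y\right)^{N/2}(\vr K_{Y})^{N}\leq\e^{o(N)}(\eta\Lambda)^{N}
\end{equation*}
to the left side of Eq.~(\ref{eq:Kplus}). Summing over $Y$ proves Eq.~(\ref{eq:Kplus}).

\emph{Small eigenvalues.} It remains to show that
\begin{equation}\label{eq:small}
\int_{K}W(X)\dd X\leq\e^{o(N)}\int_{K^{+}}W(X)\dd X.
\end{equation}
Write $X=U\,\mathrm{diag}(\bm{x})\,U^{\dag}$ with $0<x_{1}<\dots<x_{m}\leq1$. Up to a constant factor, the measure $W\dd X$ is
\begin{equation}\label{eq:eig}
\prod_{i<j}\psi(x_{i},x_{j})\prod_{i=1}^{m}\frac{\mathrm{d}x_{i}}{\sqrt{x_{i}}}\dd U,\qquad\psi(x,y)=\frac{(x-y)^{2}}{x+y}.
\end{equation}
Let $n_{0}=\lceil\ln^{2}m\rceil$ and consider the values $\epsilon=m^{-8l}$, $l=1,\dots,n_{0}$. The intervals $(\epsilon m^{-7},\epsilon m]$ are disjoint, so one of them contains at most $m/n_{0}$ eigenvalues of $X$. Split $K$ into $n_{0}$ parts according to the first such interval. On the part belonging to $\epsilon$, keep $U$ and make the injective, order-preserving change of variables
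\begin{equation}\label{eq:shift}
y_{i}=x_{i}+\epsilon+\epsilon m^{-3}\left(i+\sqrt{x_{i}}\right),\qquad i=1,\dots,m.
\end{equation}

The new matrix is $X+\epsilon(I+\Delta)$, where $\Delta$ has Hilbert-Schmidt norm at most $m^{-5/2}(m+1)\leq2^{1-k/2}$. Gurvits and Barnum~\cite{GB03} proved that $I+\Delta\in\mathcal{C}$ for every Hermitian $\Delta$ of Hilbert-Schmidt norm at most $2^{1-k/2}$. The new matrix thus lies in $\mathcal{C}$. Its eigenvalues are at least $\epsilon\geq2\epsilon_{0}$ and its trace is at most $1+m^{-6}$, so it belongs to $(1+m^{-6})K^{+}$.

We now compare Eq.~(\ref{eq:eig}) at $\bm{x}$ and at $\bm{y}$. Since $\mathrm{d}y_{i}/\mathrm{d}x_{i}\geq\epsilon m^{-3}/(2\sqrt{x_{i}})$ and $y_{i}\leq4$,
\begin{equation*}
\prod_{i=1}^{m}\frac{\mathrm{d}x_{i}}{\sqrt{x_{i}}}\leq\left(\frac{4m^{3}}{\epsilon}\right)^{m}\prod_{i=1}^{m}\frac{\mathrm{d}y_{i}}{\sqrt{y_{i}}}=\e^{o(N)}\prod_{i=1}^{m}\frac{\mathrm{d}y_{i}}{\sqrt{y_{i}}}.
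\end{equation*}
For $i<j$ we have $y_{j}-y_{i}\geq x_{j}-x_{i}+\epsilon m^{-3}$ and $y_{i}+y_{j}\leq x_{i}+x_{j}+4\epsilon$. If $x_{j}\leq\epsilon m^{-7}$, then
\begin{equation*}
\psi(x_{i},x_{j})\leq x_{j}\leq\epsilon m^{-6}/6\leq\psi(y_{i},y_{j}).
\end{equation*}
For the other pairs we use $\psi(x_{i},x_{j})/\psi(y_{i},y_{j})\leq1+4\epsilon/x_{j}$. This is at most $1+4/m$ when $x_{j}>\epsilon m$. It is at most $5m^{7}$ when $x_{j}$ lies in the chosen interval, which happens for at most $N/n_{0}$ pairs. The product of all these ratios is therefore at most $(1+4/m)^{N}(5m^{7})^{N/n_{0}}=\e^{o(N)}$. Summing over the $n_{0}$ parts and removing the dilation $1+m^{-6}$ by homogeneity proves Eq.~(\ref{eq:small}).

Combining Eqs.~(\ref{eq:vol}), (\ref{eq:Kplus}), and~(\ref{eq:small}), we obtain
\begin{equation}\label{eq:upper}
\PB^{1/N}\leq(1+o(1))\,\eta\Lambda.
\end{equation}
Only finitely many pairs $(d,k)$ have $m$ below a given bound. In view of Eq.~(\ref{eq:eta}), the upper bounds in Eqs.~(\ref{eq:main1}) and~(\ref{eq:main2}) follow.

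\subsection{Lower Bound}
In this subsection, limits refer to $k\to\infty$ and are uniform in $d\geq2$. We will prove
\begin{equation}\label{eq:lower}
\PB^{1/N}\geq\sqrt{m}\,\vr K\geq(1-o(1))\Lambda.
\end{equation}
The first inequality follows from Eqs.~(\ref{eq:vol}) and~(\ref{eq:W}), as in Ref.~\cite{Ye09}. For the second, we approximate a Gaussian vector by an average of the product states that are most strongly correlated with it.

Consider the operator $\mathcal{T}X=\int[v]\,(v^{\dag}Xv)\dd v$ on Hermitian matrices. It is the $k$-th tensor power of the map $X\mapsto(X+I\tr X)/(d(d+1))$, whose eigenvalues are $1/d$ on the identity and $1/(d(d+1))$ on traceless matrices. Thus $\gm\mathcal{T}=\kappa/m$. Put $u_{v}=(N\mathcal{T})^{-1/2}[v]$ and $L=(N\mathcal{T})^{-1/2}K$. Then $L$ is the convex hull of $0$ and the vectors $u_{v}$, and
\begin{equation}\label{eq:iso}
\vr K=\sqrt{m\kappa}\,\vr L,\qquad N\int\langle u_{v},z\rangle u_{v}\dd v=z,\qquad\langle u_{v},u_{w}\rangle=\prod_{i=1}^{k}\frac{(d+1)r_{i}-1}{d}.
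\end{equation}
In particular, the $u_{v}$ are unit vectors. By Cauchy-Schwarz, $N\int|\langle u_{v},z\rangle|\dd v\leq\sqrt{N}|z|$. Separating the positive and negative parts of $\langle u_{v},z\rangle$ in Eq.~(\ref{eq:iso}), we see that every $z$ satisfies
\begin{equation}\label{eq:ball}
z\in\sqrt{N}\,|z|\,(L-L).
\end{equation}

Let $R=\langle u_{v},u_{w}\rangle$ for independent uniform product vectors $v,w$. Its moments satisfy
\begin{equation}\label{eq:R}
\E[R]=\E[R^{2}]=\frac{1}{N},\qquad\E|R|^{l}\leq\left(\frac{11}{12}\right)^{k}\frac{1}{D_{l}}\quad\text{for }l\geq3.
\end{equation}
The equalities follow from Eq.~(\ref{eq:iso}). For the inequality, consider one factor $\zeta=((d+1)r-1)/d$. For $t\geq0$,
\begin{equation*}
\Pr(\zeta>t)=\left(\frac{d}{d+1}\right)^{d-1}\Pr(r>t)\leq\frac{2}{3}\Pr(r>t),
\end{equation*}
so the positive part of $\zeta$ contributes at most $\frac{2}{3}\E[r^{l}]$ to $\E|\zeta|^{l}$. The density of $r$ is at most $d-1$, so the negative part contributes at most $d^{-l}/(l+1)\leq\frac{1}{4}\E[r^{l}]$, by Jensen's inequality. Multiplying over the $k$ factors gives Eq.~(\ref{eq:R}).

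Fix $0<\tau<1$ and put $\beta=\sqrt{2\tau p\ln k}$. Let $\xi$ be a standard normal variable, and let $\chi$ be the indicator of $[\beta,\beta+1]$ divided by $\Pr(\beta\leq\xi\leq\beta+1)$. Expand $\chi=\sum_{l\geq0}a_{l}H_{l}$ in the orthonormal Hermite polynomials $H_{l}(x)=\E[(x+\imath\xi)^{l}]/\sqrt{l!}$. Each $a_{l}$ is an average of $H_{l}$ over $[\beta,\beta+1]$, and $\E|\xi|^{l}\leq l^{l/2}$. Hence
\begin{equation}\label{eq:coef}
a_{0}=1,\qquad a_{1}\geq\beta,\qquad a_{l}^{2}\leq\frac{(\beta+1+\sqrt{l})^{2l}}{l!},\qquad\sum_{l\geq0}a_{l}^{2}=\E[\chi(\xi)^{2}]\leq3\e^{(\beta+1)^{2}/2}.
\end{equation}
For a standard Gaussian vector $g\in\mathbb{R}^{N}$ define
\begin{equation*}
\Theta=\int\chi(\langle u_{v},g\rangle)\dd v,\qquad G=\int\chi(\langle u_{v},g\rangle)\,u_{v}\dd v\in\Theta L.
\end{equation*}
Separating the terms $l=0,1$ of the Hermite expansion and using Eq.~(\ref{eq:iso}), we write
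\begin{equation}\label{eq:G}
G=\int u_{v}\dd v+\frac{a_{1}}{N}\,g+G'.
\end{equation}
The expectation of $H_{l}(\langle u_{v},g\rangle)H_{l'}(\langle u_{w},g\rangle)$ is $\langle u_{v},u_{w}\rangle^{l}$ if $l=l'$, and zero otherwise. With Eq.~(\ref{eq:R}) and $D_{l+1}\leq ND_{l}$, this gives
\begin{eqnarray}
N\,\E|G'|^{2}&=&N\sum_{l\geq2}a_{l}^{2}\,\E[R^{l+1}]\leq\Xi,\label{eq:var1}\\
\E[(\Theta-1)^{2}]&=&\sum_{l\geq1}a_{l}^{2}\,\E[R^{l}]\leq\frac{a_{1}^{2}+a_{2}^{2}}{N}+\Xi,\label{eq:var2}
\end{eqnarray}
where
\begin{equation*}
\Xi=\left(\frac{11}{12}\right)^{k}N\sum_{l\geq2}\frac{a_{l}^{2}}{D_{l+1}}.
\end{equation*}
The first term on the right of Eq.~(\ref{eq:var2}) is $O(\beta^{4}/N)=o(1)$. We show that $\Xi\to0$ by splitting the sum at $l=p$.

The last product in Eq.~(\ref{eq:D}) gives $D_{p}\geq k^{p}$. Since $N\leq\e^{2p}$, the terms with $l>p$ contribute at most
\begin{equation*}
3\e^{2p}k^{-p}\e^{(\beta+1)^{2}/2}=k^{-(1-\tau-o(1))p}\to0.
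\end{equation*}
Next let $2\leq l\leq p$ and $\theta=1/300$. The factors of the first product in Eq.~(\ref{eq:D}) decrease with $i$, so $D_{l}\geq D_{p}^{l/p}\geq k^{l}$. When $\theta k\geq1$, Bernoulli's inequality applied to the same product gives $D_{l}^{\theta}\geq(\theta p)^{l}/l!$. For large $k$ we have $p\leq\beta^{2}$ and $18\ln k\leq\theta k^{\theta}$, so by Eq.~(\ref{eq:coef})
\begin{equation*}
a_{l}^{2}\leq\frac{(18p\ln k)^{l}}{l!}\leq\frac{(\theta p)^{l}}{l!}\,k^{\theta l}\leq D_{l+1}^{2\theta}.
\end{equation*}
Moreover, $D_{3}\leq d^{3k}$ and
\begin{equation*}
\left(\frac{11}{12}\right)^{k}\frac{N}{D_{3}}=\left(\frac{11d}{2(d+1)(d+2)}\right)^{k}\leq\min\left\{\frac{11}{12},\frac{6}{d}\right\}^{k}\leq d^{-k/25}.
\end{equation*}
The terms with $2\leq l\leq p$ therefore contribute at most $p\,(11/12)^{k}ND_{3}^{2\theta-1}\leq p\,d^{-k/50}\to0$. This proves $\Xi\to0$.

Now fix $\delta>0$. By Eqs.~(\ref{eq:var1}) and~(\ref{eq:var2}), with probability tending to one we have $\Theta\leq1+\delta$ and $\sqrt{N}|G'|\leq\delta$. On this event, Eqs.~(\ref{eq:ball}) and~(\ref{eq:G}) imply
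\begin{equation*}
\int u_{v}\dd v+\frac{a_{1}}{N}\,g\in(1+2\delta)L-\delta L.
\end{equation*}
Among sets of Gaussian measure at least $1/2$, the smallest volume is attained by a centered ball, whose radius is $(1+o(1))\sqrt{N}$. Consequently,
\begin{equation}\label{eq:diff}
\vr\big((1+2\delta)L-\delta L\big)\geq(1-o(1))\frac{\beta}{m}.
\end{equation}

To remove the reflected summand we use Ruzsa's triangle inequality~\cite{TaoVu06}: convex bodies $A$, $B$, $C$ satisfy
\begin{equation*}
\vol(A-C)\vol B\leq\vol(A-B)\vol(B-C).
\end{equation*}
It holds because the convolution of the indicators of $A-B$ and $B-C$ is at least $\vol B$ on $A-C$. With $A=(1+2\delta)L$, $B=-\sqrt{\delta}L$, and $C=\delta L$, it bounds the left side of Eq.~(\ref{eq:diff}) by $(1+2\delta+\sqrt{\delta})(1+\sqrt{\delta})\vr L$. Since $\delta$ is arbitrary, $\vr L\geq(1-o(1))\beta/m$. By Eq.~(\ref{eq:iso}),
\begin{equation*}
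\sqrt{m}\,\vr K\geq(1-o(1))\beta\sqrt{\kappa}=(1-o(1))\sqrt{\tau}\,\Lambda,
\end{equation*}
and letting $\tau\to1$ gives Eq.~(\ref{eq:lower}).

Together, Eqs.~(\ref{eq:upper}) and~(\ref{eq:lower}) prove Eq.~(\ref{eq:main2}) and show that $\sqrt{m}\,\vr K\sim\Lambda$. The probability $\PH$ is the volume of $K$ divided by that of $\{X\geq0:\tr X\leq1\}$, and the latter set has volume radius $(\e^{-1/4}+o(1))/\sqrt{m}$~\cite{Szarek05}. Thus $\PH^{1/N}\sim\e^{1/4}\Lambda$, which yields Eq.~(\ref{eq:ratio}).

Finally, Eq.~(\ref{eq:lower}) gives $\PB^{1/N}\geq\Lambda/2$ for all $d$ once $k$ exceeds a universal constant $k_{0}$. For $k\leq k_{0}$, Ye's lower bound in Eq.~(\ref{eq:Ye}) and $\kappa\leq1/m$ give
\begin{equation*}
\PB^{1/N}\geq\PB^{1/(N-1)}\geq C_{3}^{k}\sqrt{d/m}\geq\frac{C_{3}^{k}}{\sqrt{2k\ln k}}\,\Lambda.
\end{equation*}
This completes the proof of Eq.~(\ref{eq:main1}).

\end{document}
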